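\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zm}[1]{\ZZ/#1\ZZ}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\MSTD}{MSTD}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Counting MSTD Sets with a Given Margin in Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $A$ is MSTD if $|A+A|>|A-A|$. Zhao counted such sets asymptotically in finite abelian groups with few elements of small order. We remove this hypothesis, and commutativity as well. We then count the subsets of an abelian group with $|A+A|-|A-A|\ge t$. For $p$ prime and $t$ even, $\Zm p$ has asymptotically $\frac12p\lambda^p$ of them, where $\lambda^{t+1}=2\lambda^{t-1}+1$, uniformly for $t$ up to $2\log_2p-8\log_2\log p$. The proof shows that, among all ways of forbidding $t$ differences, an arithmetic progression leaves the most sets.
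\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite abelian group of order $n$. The \emph{margin} of a set $A\subset G$ is $|A+A|-|A-A|$, where
\[
A+A=\{a+b:a,b\in A\},\qquad A-A=\{a-b:a,b\in A\}.
\]
Sets of positive margin are called \emph{more sums than differences} (MSTD) sets. We write $\MSTD_t(G)$ for the family of sets of margin at least $t$, and $\MSTD(G)=\MSTD_1(G)$. In a nonabelian group we use $AA$ and $AA^{-1}$ in place of $A+A$ and $A-A$.

Nathanson \cite{Na} counted MSTD sets in finite groups in order to build examples in the integers. Martin and O'Bryant \cite{MO} proved that a positive proportion of the subsets of a long interval are MSTD, whereas in large finite groups the proportion tends to zero \cite{MV}. The sharpest count that we know of is due to Zhao \cite{Zhao}. For abelian $G$ and $n\to\infty$, he proved that
\[
|\MSTD(G)|\sim
\begin{cases}
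k\cdot3^{n/2}&\text{if $n$ is even and }\limsup k/n<1-\frac12\log_37=0.114\dots,\\
\frac12n\varphi^n&\text{if $n$ is odd and $o(n)$ elements have order below }\log_\varphi n.
\end{cases}
\]
Here $k$ is the number of elements of order 2 and $\varphi=\frac{1+\sqrt5}2$. Penman and Wells \cite{PW} determined which finite abelian groups contain an MSTD set, and extended Zhao's estimates, again under conditions on the group, to sums of distinct elements. Amit et al.\ \cite{ACH} recently used moments of the margin to decide, for many groups, whether positive or negative margins are more common.

Our first result covers every finite group. Elementary abelian 2-groups have no MSTD sets, since there $A+A=A-A$. Throughout, $c$ is a positive constant that may change from line to line, and $\log$ is the natural logarithm.

\begin{theorem}\label{thm:all}
Let $G$ be a finite group of order $n$, abelian or not, that is not an elementary abelian 2-group. The following hold with absolute constants.
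\begin{enumerate}
\item (Even case) If $G$ has $k>0$ elements of order 2, then
\[
|\MSTD(G)|=(1+O(e^{-cn}))\,k\cdot3^{n/2}.
\]
\item (Odd case) If $n$ is odd, then
\[
|\MSTD(G)|=(1+O(e^{-cn}))\,\frac12\varphi^n\sum_{g\ne1}\bigl(1-\varphi^{-2\ord g}\bigr)^{n/\ord g}.
\]
As $n\to\infty$, this is asymptotic to $\frac12n\varphi^n$ if and only if, for every fixed $C$, only $o(n)$ elements have order below $\frac12\log_\varphi(n/\log n)+C$.
\end{enumerate}
\end{theorem}

For abelian groups of odd order, the displayed sum already occurs in Zhao's proof. Theorem~\ref{thm:all} has a short proof, and most of our work goes into extending it to larger margins.

Call $D\subset G$ \emph{symmetric} if $D=-D$ and $0\notin D$. Let $i(D)$ be the number of $A\subset G$ with $(A-A)\cap D=\emptyset$. Among the symmetric sets that have at least $t$ elements and contain no coset of $2G=\{2x:x\in G\}$, let $\cD_t$ be the family of those that are minimal under inclusion. Its members have $t$ or $t+1$ elements. For $t\ge2$, let $\lambda_t$ be the positive root of
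\begin{equation}\label{eq:poly}
z^{t+1}-2z^{t-1}-1,
\end{equation}
and put $L_{t,\ell}=1+\sum_zz^\ell$, summing over all roots of \eqref{eq:poly}. Thus $\lambda_2=\varphi$, $\lambda_4=1.512\dots$ and $\lambda_6=1.465\dots$. For even $t$, a \emph{progression} will mean a set
\[
P_t(g)=\{\pm g,\pm3g,\dots,\pm(t-1)g\}.
\]

\begin{theorem}\label{thm:fixed}
Fix $t\ge1$. For every finite abelian group $G$ of order $n$,
\begin{equation}\label{eq:reduction}
|\MSTD_t(G)|=(1+O(e^{-cn}))\sum_{D\in\cD_t}i(D).
\end{equation}
Here and below, $c$ and the implied constants depend only on $t$.
\begin{enumerate}
\item (Even case) Let $k_t$ count the pairs of subgroups $H\subset H'$ with $|H|=t$, $|H'|=2t$ and $2G\not\subset H$. If $k_t>0$, then
\[
|\MSTD_t(G)|=(1+O(e^{-cn}))\,k_t\,(2^{t+1}-1)^{n/2t}.
\]
\item (Odd case) If $t$ is even and every prime factor of $n$ exceeds $2^{Ct^2}$, for a suitable absolute constant $C$, then
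\[
|\MSTD_t(G)|=(1+O(e^{-cn}))\,\frac12\sum_{g\ne0}L_{t,\ord g}^{\,n/\ord g}.
\]
For groups of bounded rank this is asymptotic to $\frac12n\lambda_t^n$.
\end{enumerate}
\end{theorem}

If $n$ and $t$ are odd then $\cD_t=\cD_{t+1}$, so nothing is lost by taking $t$ even in the odd case.

\begin{corollary}
For fixed $t$ and $n\to\infty$,
\[
|\MSTD_t(\Zm n)|\sim
\begin{cases}
(2^{t+1}-1)^{n/2t}&\text{if $2t$ divides $n$},\\
\frac12n\lambda_{2\lceil t/2\rceil}^n&\text{if $n$ is prime}.
\end{cases}
\]
\end{corollary}

In groups of prime order the margin may grow. The range in the next theorem is best possible apart from its $\log\log$ term.

\begin{theorem}\label{thm:prime}
Let $p$ be prime, let $t$ be even with $2\le t\le2\log_2p-8\log_2\log p$, and put $\theta=p2^{-t/2}$. Then, with absolute constants,
\[
|\MSTD_t(\Zm p)|=(1+O(e^{-c\theta}))\,\frac{p-1}2\,\lambda_t^p.
\]
Moreover, for all but a fraction $O(e^{-c\theta})$ of these sets $A$, we have $A+A=\Zm p$ and the complement of $A-A$ is a progression $P_t(g)$. If instead $p\to\infty$ and $2\log_2p-O(1)\le t<p$, these two conclusions cannot both hold, even with errors $o(1)$.
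\end{theorem}

The main new ingredient is Proposition~\ref{prop:order}. In the integers, it says that the number of subsets of $\{1,\dots,n\}$ avoiding $j$ given distances grows fastest exactly when the distances are $g,3g,\dots,(2j-1)g$.

Section~\ref{sec:union} reduces the counts to the numbers $i(D)$. Section~\ref{sec:graphs} finds the sets $D$ for which $i(D)$ is largest, and Section~\ref{sec:bounding} deduces the three theorems. Section~\ref{sec:discussion} describes what remains open.

\section{Union bounds}\label{sec:union}

As in \cite{Zhao}, the \emph{forbiddance graph} of a symmetric set $D$ joins two elements of $G$ when their difference lies in $D$. Then $i(D)$ is its number of independent sets, or \emph{Fibonacci index}. We show that almost all of these sets have every sum and difference that $D$ permits. We estimate this proportion directly, which is what makes hypotheses on $G$ unnecessary.

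\begin{lemma}\label{lem:perm}
Let $\sigma$ be a permutation of the vertices of a simple graph of maximum degree at most $\Delta$. Suppose that at least $m$ vertices $x$ are not adjacent to $\sigma(x)$, fixed points included. Then a uniformly random independent set $A$ satisfies $A\cap\sigma(A)=\emptyset$ with probability at most $e^{-cm}$, where $c=c(\Delta)>0$.
\end{lemma}

\begin{proof}
Consider the independent sets $\{x,\sigma(x)\}$ given by these vertices. Every vertex is in at most two of them. We can therefore greedily select at least $m/(4\Delta+4)$ that are pairwise disjoint and nonadjacent. Let $S$ be one of these, and let $S^+$ consist of $S$ and its neighbors. Given $A\setminus S^+$, there are at most $4^{\Delta+1}$ equally likely values of $A\cap S^+$, and $S$ is one of them. The other selected sets lie outside $S^+$. Hence $A$ contains no selected set with probability at most $(1-4^{-\Delta-1})^{m/(4\Delta+4)}$.
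\end{proof}

In the next two lemmas $G$ is any group of order $n$, written multiplicatively.

\begin{lemma}\label{lem:typical}
Let $D$ be symmetric. Suppose that for every $s\in G$, at least $m$ elements $x$ satisfy $sx^{-2}\notin D$. Then at least $(1-2ne^{-cm})\,i(D)$ sets $A$ satisfy $AA=G$ and $AA^{-1}=G\setminus D$, where $c$ depends only on $|D|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:perm} to the forbiddance graph, with $\sigma(x)=sx^{-1}$ for each $s\in G$ and with $\sigma(x)=dx$ for each $d\notin D$. Then take a union bound.
\end{proof}

The following fact is classical.

\begin{lemma}\label{lem:roots}
If some element has more than $3n/4$ square roots, then $G$ is an elementary abelian 2-group.
\end{lemma}

\begin{proof}
Let $R$ be the set of roots and let $x\in R$. More than $n/2$ elements $y$ have $y,xy\in R$, and for them $(xy)^2=y^2$ gives $y^{-1}xy=x^{-1}$. These $y$ lie in one coset of the centralizer of $x$, so $x$ is central and $x=x^{-1}$. Finally, $R$ generates $G$.
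\end{proof}

\begin{proposition}\label{prop:reduction}
Formula \eqref{eq:reduction} holds for every finite abelian group, and the sum in it is an upper bound for $|\MSTD_t(G)|$.
\end{proposition}

\begin{proof}
Let $A\in\MSTD_t(G)$. Since $a+b\equiv a-b\pmod{2G}$, any coset of $2G$ that misses $A-A$ also misses $A+A$. Remove all such cosets from $G\setminus(A-A)$. What remains is symmetric and has at least $|A+A|-|A-A|\ge t$ elements, so it contains a member of $\cD_t$. This gives the upper bound.

Now let $D\in\cD_t$. As $x$ varies, $s-2x$ is equidistributed on $s+2G$. This coset has at most $t+1$ elements in $D$ and at least one outside it, so Lemma~\ref{lem:typical} applies with $m=n/(t+2)$. The sets it supplies have margin $|D|\ge t$, and different $D$ supply different sets.
\end{proof}

\section{Fibonacci indices of forbiddance graphs}\label{sec:graphs}

\subsection{The bipartite double}

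In this section $G$ is abelian. For any $D\subset G$, let $\Gamma_D$ be the bipartite graph on two copies $X,Y$ of $G$ in which $a\in X$ is joined to the elements of $a+D\subset Y$. Let $Z(D)$ be its number of independent sets. These are the pairs $(A,B)$ with $(A+D)\cap B=\emptyset$, and $\PP$ and $\EE$ will refer to a uniformly random such pair. Zhao \cite{Zhao:indep} proved that the square of the Fibonacci index of a graph is at most the Fibonacci index of its bipartite double cover. So for symmetric $D$,
\begin{equation}\label{eq:double}
i(D)^2\le Z(D).
\end{equation}

\subsection{Forbidding a progression}

The following facts are derived in the Appendix.

\begin{lemma}\label{lem:prog}
Let $t\ge2$.
\begin{enumerate}
\item[(a)] We have $\sqrt2<\lambda_{t+1}\le\lambda_t\exp(-c2^{-t/2})$, with $c$ absolute.
\item[(b)] If $t$ is even and $g$ has odd order $\ell>t$, then $i(P_t(g))=L_{t,\ell}^{n/\ell}$.
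\item[(c)] Let $\ell$ be odd. Then $L_{2,\ell}=\varphi^\ell-\varphi^{-\ell}$. For even $t\ge4$ we have $|L_{t,\ell}-\lambda_t^\ell+\nu_t^\ell|\le t$, where $1.1<\nu_t<\sqrt2$ and $\log(\lambda_t/\nu_t)=O(2^{-t/2})$.
\end{enumerate}
\end{lemma}

\subsection{Other forbiddance graphs: even case}

The next proof is Kahn's entropy argument \cite{Kahn}, with its slack retained. General stability results of this kind appear in \cite{DJPR}.

\begin{lemma}\label{lem:coset}
If $|D|=t$, then $Z(D)\le(2^{t+1}-1)^{n/t}$. Unless $D$ is a coset of a subgroup, the bound improves by a factor $e^{-cn}$, where $c=c(t)>0$.
\end{lemma}

\begin{proof}
The translates of $D$ cover each point $t$ times, so Shearer's inequality gives $\mathrm H(B)\le\frac nt\mathrm H(B\cap D)$, where $\mathrm H$ denotes entropy. Let $\pi$ be the distribution on subsets of $D$ in which $\emptyset$ has relative weight $2^t$ and every other subset has relative weight 1. Then
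\[
\log Z(D)=\mathrm H(B)+n\log2\cdot\PP(B\cap D=\emptyset)
\le\frac nt\Bigl(\log(2^{t+1}-1)-\mathrm{KL}(B\cap D\,\|\,\pi)\Bigr),
\]
where $\mathrm{KL}\ge0$ is relative entropy.

If $D$ is not a coset, there are $d,d'\in D$ and $a\in(d'-D)\setminus(d-D)$. Deleting $d'$ from $B$ injects the pairs with $B\cap D=\{d,d'\}$ into those with $B\cap D=\{d\}$ and $a\notin A$. Hence
\[
\PP(B\cap D=\{d\})-\PP(B\cap D=\{d,d'\})\ge\PP(B\cap D=\{d\},\ a\in A)\ge2^{-3t-1}.
\]
For the last step, condition on all vertices except $a$, the set $D\subset Y$, and the neighbors of $a$ and $d$; then $\{a,d\}$ is one of at most $2^{3t+1}$ completions. Since $\pi(\{d\})=\pi(\{d,d'\})$, Pinsker's inequality bounds the relative entropy below in terms of $t$.
\end{proof}

\subsection{Other forbiddance graphs: odd case}

Suppose that a set $B\subset\ZZ$ is inspected from left to right. When we reach a point, the $t$ translates of $D$ through it have had $0,1,\dots,t-1$ of their elements inspected, whatever $D$ is. Keich, Li, Ma and Tromp \cite{KLMT} used this observation to compare the probabilities that spaced and contiguous patterns occur in a random string. We combine it with weights that are chosen to lose nothing when $D$ is a progression.

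For $t\ge2$ and $\lambda=\lambda_t$, put
\[
u_0=1,\qquad u_m=\frac{1+\lambda^{2m+1-t}}{1+\lambda^{2m-1-t}}\quad(1\le m\le t).
\]
Then $1=u_0<u_1<\dots<u_t=2$, the last equality by \eqref{eq:poly}. For $J\subset\{0,\dots,t-1\}$ with $0\in J$, let
\[
u(J)=\prod_{j\in J}u_j,\qquad\rho(J)=\frac{1+\prod_{j\in J}u_{j+1}}{u(J)}.
\]

\begin{lemma}\label{lem:weights}
We have $\rho(J)\le\lambda^2$. If $t\ge4$ is even, $t/2\in J$ and $t/2-1\notin J$, then $\rho(J)\le\lambda^2-\frac1{20}$.
\end{lemma}

\begin{proof}
Since $1+\lambda^{1-t}=\lambda^2-1$, the product $Q_m=u_0\cdots u_m$ equals $(1+\lambda^{2m+1-t})/(\lambda^2-1)$. So $1+Q_{m+1}=\lambda^2Q_m$, that is, $\rho(\{0,\dots,m\})=\lambda^2$.

Let $\max J<m<t$ and $r=u_{m+1}/u_m>1$. By definition,
\[
\rho(J\cup\{m\})=r\rho(J)-\frac{u_{m+1}-1}{u_m\,u(J)}.
\]
The case $J=\{0,\dots,m-1\}$ shows that $(u_{m+1}-1)/u_m=\lambda^2(r-1)Q_{m-1}$. Therefore
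\begin{equation}\label{eq:slack}
\lambda^2-\rho(J\cup\{m\})=r\bigl(\lambda^2-\rho(J)\bigr)+\lambda^2(r-1)\Bigl(\frac{Q_{m-1}}{u(J)}-1\Bigr).
\end{equation}
The last term is nonnegative. So if we build a set from $\{0\}$ by adding elements in increasing order, $\lambda^2-\rho$ starts at zero and never decreases.

If $m=t/2$ is added and $m-1$ was omitted, then $Q_{m-1}/u(J)\ge u_{m-1}$. For this $m$ we have $u_m=\lambda$, $u_{m+1}=\lambda^2-\lambda+1$ and $u_{m-1}=\lambda^2/u_{m+1}$. The last term of \eqref{eq:slack} is then at least $\lambda(\lambda-1)^3/(\lambda^2-\lambda+1)$, which exceeds $\frac1{20}$ because $\sqrt2<\lambda\le\varphi$.
\end{proof}

\begin{proposition}\label{prop:order}
Let $D\subset G$ have $t\ge2$ elements. Let $\chi:G\to\mathbb R/\ZZ$ be a homomorphism that maps $D$ injectively into $[-\eta,\eta]$, where $\eta\le\frac1{12}$. Then
\[
\frac1n\log Z(D)\le2\log\lambda_t+6t\eta.
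\]
If $t$ is even and $D$ is symmetric but not a progression, then $2^{-t/2}/1200$ may be subtracted from the right side.
\end{proposition}

\begin{proof}
Order $G$ by the value of $\chi$ in $[0,1)$, breaking ties arbitrarily, and inspect a set $B\subset G$ one point at a time in this order. At each stage, for each $a\in G$, give $a+D$ the weight $u_m$ if exactly $m$ of its points have been inspected and none is in $B$. Give it weight 1 otherwise. The \emph{total weight} is the product over all $a$. It starts at 1, and its final value $\Omega(B)$ is the number of $A$ with $(A+D)\cap B=\emptyset$.

Let $\rho_x(B)$ be the sum of the two possible total weights just after $x$ is inspected, divided by the total weight just before. If we decide each membership at random, with probabilities proportional to the resulting total weights, we obtain $B$ with probability $\Omega(B)/\prod_x\rho_x(B)$. Summing over $B$ gives $1=Z(D)\,\EE\prod_x\rho_x(B)^{-1}$. By Jensen's inequality,
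\begin{equation}\label{eq:jensen}
\log Z(D)\le\sum_{x\in G}\EE\log\rho_x(B).
\end{equation}

Call $x$ \emph{regular} if $2\eta<\chi(x)<1-2\eta$. The image of $\chi$ has at least $1/(2\eta)$ elements, because two of them lie in $[-\eta,\eta]$. So at most $6\eta n$ points are irregular, and for them we use $\rho_x\le1+2^t\le e^t$.

List $D$ as $d_0,\dots,d_{t-1}$ in increasing order of $\chi$ in $[-\eta,\eta]$, and put $F_m=\{d_m-d_j:j<m\}$. The translates through $x$ are $x-d_m+D$ for $0\le m<t$. If $x$ is regular, the points of $x-d_m+D$ inspected before $x$ are the $m$ points of $x-F_m$. Hence
\[
\rho_x(B)=\rho(J_x),\qquad\text{where }J_x=\{m:B\cap(x-F_m)=\emptyset\}.
\]
The first claim now follows from Lemma~\ref{lem:weights}.

For the second claim, $t\ge4$; put $m=t/2$. Suppose that $F_{m-1}\subset F_m$. Comparing values of $\chi$ shows that $F_{m-1}=F_m\setminus\{d_m-d_0\}$, and that $d_{m-1}-d_{j-1}=d_m-d_j$ for $1\le j<m$. So $d_0,\dots,d_m$ are equally spaced. As $d_{t-1-j}=-d_j$, this gives $D=P_t(d_m)$, a contradiction. We may thus choose $f\in F_{m-1}\setminus F_m$.

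By symmetry, all $2n$ vertices of $\Gamma_D$ are occupied with the same probability $\alpha$. Since $Z(D)\ge2^n$, subadditivity shows that the binary entropy of $\alpha$ is at least half a bit, so $\alpha>\frac1{10}$. Deleting $x-F_m$ from $B$ preserves independence and is at most $2^m$-to-one. Therefore
\[
\PP(m\in J_x,\ m-1\notin J_x)\ge\PP\bigl(x-f\in B,\ B\cap(x-F_m)=\emptyset\bigr)\ge2^{-m}/10.
\]
On this event, $\log\rho(J_x)\le2\log\lambda_t-\frac1{60}$ by Lemma~\ref{lem:weights}. At least $n/2$ points are regular, so \eqref{eq:jensen} gives the claim.
\end{proof}

\subsection{Other forbiddance graphs: large degree}

When $t$ is of order $\log p$, most sets $D\subset\Zm p$ admit no useful $\chi$. For these we prove a different bound.

\begin{proposition}\label{prop:spread}
Let $p$ be prime and let $D\subset\Zm p$ be symmetric of size $t\ge t_0$, where $t_0$ is a large absolute constant. Suppose that no $\xi\ne0$ satisfies $\xi D\subset[-t^{5/2},t^{5/2}]$ modulo $p$. Then
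\[
Z(D)\le4(p+1)\,2^p\exp\bigl(2p\,2^{-0.6t}\bigr).
\]
\end{proposition}

We use Sapozhenko's container method \cite{Sap}. Potukuchi and Yepremyan \cite{PY} applied it to abelian Cayley graphs of degree $\Omega(\log n(\log\log n)^{11})$, which is above our range. What matters here is that the constant $0.6$ exceeds $\frac12$. Lemma~\ref{lem:cover} adapts the separating sets of Feldheim and Spinka \cite{FS}, and the use of 4-cycles in Lemma~\ref{lem:cluster} is in the spirit of Tim\'ar \cite{Timar}.

Until the end of this section we assume the hypotheses of Proposition~\ref{prop:spread}. Regard $\Gamma=\Gamma_D$ as the connected Cayley graph of $\Zm p\times\Zm2$ with generators $(d,1)$, $d\in D$. Write $N(S)$ for the set of neighbors of $S$, and $E(S)$ for the set of edges inside $S$. We use three standard facts.
\begin{itemize}
\item For $a\ge1$, a set of size at most $am$ has at most $(ea)^m$ subsets of size at most $m$.
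\item (Lov\'asz \cite{Lov}, Stein \cite{Stein}.) For every vertex set $M$ there is $T\subset M$ with $|T|\le|M|(1+\log t)/a$ such that $N(T)$ contains every vertex with at least $a$ neighbors in $M$.
\item (Pollard \cite{Pol}.) Let $S,S'\subset\Zm p$ and $1\le j\le\min(|S|,|S'|)$. If $r(x)$ counts the representations of $x$ in $S'-S$, then $\sum_x\min(j,r(x))\ge j\min(p,|S|+|S'|-j)$.
\end{itemize}
The terms with $x\notin D$ contribute at most $j(p-t)$ to Pollard's sum. So if $K$ has at least $j$ vertices on each side of $\Gamma$, then
\begin{equation}\label{eq:pollard}
|E(K)|\ge j\min(t,\,|K|-p+t-j).
\end{equation}

Let $I$ be a maximal independent set of $\Gamma$, of size $p-w$. Call an edge \emph{vacant} if it has no endpoint in $I$; there are $tw$ such edges. Let $\delta(v)$ be the number of vacant edges at $v$. A \emph{cluster} $\gamma$ is a connected component of the graph formed by the vacant edges. We write $V_\gamma$ for its vertex set and $tw_\gamma$ for its number of edges, so that $\sum_\gamma w_\gamma=w$.

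\begin{lemma}\label{lem:cover}
There is a set $T$ of $O(wt^{-1/2}\log t)$ vertices, each within distance 1 of a cluster, such that every vacant edge has an endpoint in $N(T)$.
\end{lemma}

\begin{proof}
If $uv$ is vacant and $g$ is a generator, then $u+g$ and $v+g$ are adjacent, so one of them is outside $I$. Thus
\begin{equation}\label{eq:square}
\delta(u)+\delta(v)\ge t.
\end{equation}
The set $M=\{v:\delta(v)\ge\sqrt t\}$ has size at most $2w\sqrt t$. Let $T_1\subset M$ be given by the Lov\'asz--Stein bound with $a=t/4$. The set $M'=\{v:\delta(v)>t-\sqrt t\}$ has at most $4w$ members, each with fewer than $\sqrt t$ neighbors in $I$. So the set $T_2$ of vertices of $I$ with at least $t/4$ neighbors in $M'$ has size at most $16w/\sqrt t$. Put $T=T_1\cup T_2$.

By \eqref{eq:square}, each vacant edge has an endpoint $u$ with $\delta(u)\ge t/2$. By maximality $u$ has a neighbor $v\in I$. For at least $t/2$ generators $g$ we have $u+g\notin I$, and then the edge from $u+g$ to $v+g$ is vacant. By \eqref{eq:square}, $u+g\in M$ or $v+g\in M'$. One alternative occurs at least $t/4$ times, so $u\in N(T_1)$ or $v\in T_2$.
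\end{proof}

The next lemma is the only place where the hypothesis on the dilates of $D$ is used.

\begin{lemma}\label{lem:cluster}
If a cluster $\gamma$ has at most $t^{5/2}$ edges, then there is an independent set $I_\gamma$ of size $p-w_\gamma$ that agrees with $I$ on $V_\gamma\cup N(V_\gamma)$.
\end{lemma}

\begin{proof}
Let $h$ be the indicator function of $(X\cap I)\cup(Y\setminus I)$. For an edge with ends $x\in X$ and $y\in Y$, the increment $h(y)-h(x)$ is 1 if the edge is vacant and 0 otherwise. On directed edges put $\omega(u,v)=h(v)-h(u)$ if $uv\in\gamma$, and $\omega(u,v)=0$ otherwise.

If two opposite edges of a 4-cycle are vacant, then all four are. So the vacant edges of a 4-cycle lie in one cluster, and $\omega$ sums to zero around every 4-cycle. It follows that the sum of $\omega$ along a walk does not change when its steps are reordered. Comparing the steps $g,g_1,\dots,g_m,-g$ with $g_1,\dots,g_m,g,-g$, we see that all translates of a closed walk have the same sum. Average over the $2p$ translates. For a closed walk with steps $(d_j,1)$, the sum equals
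\[
\frac1{2p}\sum_ja(d_j),\qquad\text{where }a(d)=\sum_v\omega\bigl(v,v+(d,1)\bigr).
\]
Any relation $\sum d_j=0$ in $\Zm p$, taken twice, gives a closed walk, so $p$ divides $\sum a(d_j)$. Hence there is a $\xi$ with $a(d)\equiv\xi d\pmod p$ for all $d\in D$. Since $|a(d)|\le t^{5/2}$, our hypothesis forces $\xi=0$. It also forces $t^{5/2}<p$, so every $a(d)$ is zero.

Thus $\omega$ sums to zero on all closed walks, and $\omega(u,v)=f(v)-f(u)$ for some function $f$. Since $f$ and $h$ have equal increments on every edge meeting $V_\gamma$, we may take $f=h$ on $V_\gamma\cup N(V_\gamma)$. As $\Gamma$ is connected and $f$ changes only across $\gamma$, all values of $f$ are 0 or 1. The set $I_\gamma=\{x\in X:f(x)=1\}\cup\{y\in Y:f(y)=0\}$ is independent, and the edges it misses are exactly those of $\gamma$. This gives its size.
\end{proof}

\begin{lemma}\label{lem:size}
Suppose that $K\supset I$ induces a graph of maximum degree less than $\psi=t^{3/4}$. If there are at least $\kappa$ clusters, then $|K|\le p-0.8\kappa t+O(wt^{-1/4})$.
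\end{lemma}

\begin{proof}
Every $v\in K\setminus I$ has $\delta(v)>t-\psi$. So the sets $K_\gamma=K\cap V_\gamma$ partition $K\setminus I$, and $|K|-p=\sum_\gamma(|K_\gamma|-w_\gamma)$. It suffices to show that
\begin{equation}\label{eq:local}
|K_\gamma|-w_\gamma\le-0.8t+O(w_\gamma t^{-1/4}).
\end{equation}
Summing $\delta$ over $K_\gamma$ gives $(t-\psi)|K_\gamma|\le tw_\gamma+\psi|K_\gamma|$. Hence $|K_\gamma|\le2w_\gamma$ and $|K_\gamma|-w_\gamma\le4w_\gamma t^{-1/4}$. This proves \eqref{eq:local} when $w_\gamma\ge t^{5/4}/400$.

Otherwise Lemma~\ref{lem:cluster} applies. The set $K'=I_\gamma\cup K_\gamma$ has size $p-w_\gamma+|K_\gamma|$. Each of its edges meets $K_\gamma$ and lies in $K$, so $|E(K')|\le\psi|K_\gamma|\le t^2/200$. By maximality, $I\cap N(V_\gamma)$ has a vertex on each side of $\Gamma$, and such a vertex has fewer than $\psi$ neighbors in $K'$. So each side of $K'$ has at most $p-t+\psi$ vertices.

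If $|K'|>p-0.8t$, each side therefore has at least $0.2t-\psi$ vertices. Then \eqref{eq:pollard} with $j=\lceil t/10\rceil$ gives $|E(K')|\ge t^2/100-1$, a contradiction. So $|K'|\le p-0.8t$, which proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Extend an independent pair $(A,B)$ to the maximal independent set $I=\bar A\cup\bar B$, where $\bar B=Y\setminus N(A)$ and $\bar A=X\setminus N(\bar B)$. Let $w=p-|I|$. We keep a record of $I$ in three parts.

First, record the set $T$ of Lemma~\ref{lem:cover}. Join two vertices of $\Gamma$ in an auxiliary graph, of degree at most $t^5$, if their distance is at most 4. Let $\kappa$ be the number of components of $T$ in this graph. Assign to each vacant edge a vertex of $T$ adjacent to one of its ends. Incident edges receive vertices at distance at most 4, and every vertex of $T$ is within distance 3 of an assigned one. So there are at least $\kappa$ clusters. If $|T|\le m$, then $T$ is determined by one root per component and a breadth-first search, which is encoded by a binary string of length at most $t^5m$ with at most $m$ ones. For given $w$ and $\kappa$ there are thus at most $\binom{2p}\kappa(et^5)^m$ choices, with $m=O(wt^{-1/2}\log t)$.

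Second, let $R=N(T)$, so that $|R|=O(w\sqrt t\log t)$. A component $C$ of $\Gamma-R$ has no vacant edge, so $I\cap C$ is $C\cap X$ or $C\cap Y$. At most $t|R|$ edges leave these components in total. If $|C|<t$, then at least $t|C|-|C|^2/2\ge t|C|/2$ edges leave $C$. So the union $R^+$ of $R$ and all such components has size at most $3|R|$. If $t\le|C|\le p$ and, say, $|C\cap X|\ge|C\cap Y|$, apply \eqref{eq:pollard} to $(C\cap X)\cup(Y\setminus C)$ with $j=t/2$. It shows that at least $t^2/4$ edges leave $C$. Hence at most $1+4|R|/t$ components have $t$ or more vertices. Record one bit for each of them. This determines the set $K=I\cup R^+$.

Third, while some $v\in I$ has at least $\psi$ neighbors in $K$, record $v$ and delete its neighbors from $K$. The deleted vertices lie in $R^+$, so we record a subset of $N(R^+)$ of size at most $|R^+|/\psi$. There are at most $(et\psi)^{|R^+|/\psi}$ choices. Afterwards, delete from $K$ all vertices that still have at least $\psi$ neighbors in $K$. None of them is in $I$.

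For given $w$ and $\kappa$, there are in all at most $\binom{2p}\kappa2^{1+O(wt^{-1/5})}$ records. Each determines $R^+$ and a set $K$ satisfying Lemma~\ref{lem:size}, with $K\setminus I\subset R^+$. We bound the number of pairs $(A,B)$ with given $w$ and a given record in two ways. The first bound is
\begin{equation}\label{eq:first}
2^{|K|}\le2^{p-0.8\kappa t+O(wt^{-1/4})}.
\end{equation}
For the second, let $\beta=1/(2\log_2t)$ and $S=(K\cap Y)\setminus\bar B\subset R^+$. At most $2^{|K|-\beta w}$ pairs have $|S|\ge\beta w$, because $A\subset K\cap X$ determines $\bar B$, and $B\subset\bar B$. If $|S|<\beta w$, there are at most $t^{\beta w}=2^{w/2}$ choices of $S$. Each determines $\bar B$ and hence $I$, which has $2^{p-w}$ subsets. So the number of pairs is also at most
\begin{equation}\label{eq:second}
2^{p+1-\beta w+O(wt^{-1/4})}.
\end{equation}
Take the geometric mean of \eqref{eq:first} and \eqref{eq:second} with weights $\frac34$ and $\frac14$. For large $t$, the factor $2^{-\beta w/4}$ absorbs all the error terms, including the one in the number of records. Therefore
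\[
Z(D)\le\sum_{w=0}^p\sum_\kappa\binom{2p}\kappa2^{p+2-0.6\kappa t}=4(p+1)2^p\bigl(1+2^{-0.6t}\bigr)^{2p}.\qedhere
\]
\end{proof}

\section{Bounding the number of MSTD sets}\label{sec:bounding}

We need one computation from \cite[Section 3.3]{Zhao}, which is valid in any group (see also \cite{ACH}). If $g$ has order $\ell>1$, the forbiddance graph of $\{g,g^{-1}\}$ is a union of $\ell$-cycles, so
\begin{equation}\label{eq:lucas}
i(\{g,g^{-1}\})=\bigl(\varphi^\ell+(-\varphi)^{-\ell}\bigr)^{n/\ell}.
\end{equation}
This is $3^{n/2}$ for $\ell=2$ and at most $7^{n/4}$ for $\ell>2$. Every MSTD set misses some quotient $g\ne1$. So $|\MSTD(G)|$ is at most the sum of \eqref{eq:lucas} over the distinct sets $\{g,g^{-1}\}$.

\subsection{Even case}

In Theorem~\ref{thm:all}, the upper bound is at most $k3^{n/2}+n7^{n/4}$. If $g$ has order 2, then $sx^{-2}=g$ means $x^2=gs$. By Lemma~\ref{lem:roots}, Lemma~\ref{lem:typical} applies to $D=\{g\}$ with $m=n/4$. Summing over $g$ gives the lower bound $(1-2ne^{-cn})k3^{n/2}$.

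For Theorem~\ref{thm:fixed} we evaluate the sum in Proposition~\ref{prop:reduction}. The members of $\cD_t$ that are cosets of size $t$ are exactly the $k_t$ sets $H'\setminus H$. For each of them the forbiddance graph consists of $n/2t$ copies of $K_{t,t}$, so $i(D)=(2^{t+1}-1)^{n/2t}$. There are $O(n^{t+1})$ other members. Since $(2^{t+1}-1)^{1/t}$ is strictly decreasing in $t$, Lemma~\ref{lem:coset} and \eqref{eq:double} show that each of their terms is smaller by a factor $e^{-cn}$.

\subsection{Odd case}

In a group of odd order, squaring is a bijection. So Lemma~\ref{lem:typical} applies to every $D=\{g,g^{-1}\}$ with $m=n-2$, and \eqref{eq:lucas} gives the formula in Theorem~\ref{thm:all}. The summand $(1-\varphi^{-2\ell})^{n/\ell}$ lies in $[0,1]$ and increases with $\ell$. At $\ell=\frac12\log_\varphi(n/\log n)+C$ it converges to $\exp(-2\varphi^{-2C}\log\varphi)$. This limit is less than 1 and tends to 1 as $C\to\infty$. The stated criterion follows.

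In Theorem~\ref{thm:fixed}, $\cD_t$ now consists of all symmetric sets of size $t$. Let $D$ be one that is not a progression. Let $q$ be the least prime factor of $n$, and put $\eta=2^{-t/2}/(14400t)$. By the pigeonhole principle, at least $\eta^tn$ homomorphisms $\chi:G\to\mathbb R/\ZZ$ map $D$ into $[-\eta,\eta]$. At most $t^2n/q$ homomorphisms fail to be injective on $D$. For large $C$ we have $q>2^{Ct^2}>t^2\eta^{-t}$, so Proposition~\ref{prop:order} applies. With \eqref{eq:double} it gives
\[
i(D)\le\lambda_t^n\exp\bigl(-2^{-t/2}n/4800\bigr).
\]
By Lemma~\ref{lem:prog}, $\frac12\lambda_t^\ell\le L_{t,\ell}\le\lambda_t^\ell$ for all odd $\ell\ge q$, again for large $C$. So each progression contributes at least $\lambda_t^n2^{-n/q}$, and the at most $n^t$ other sets contribute a fraction $O(e^{-cn})$ of the sum.

If $P_t(g)=P_t(g')$, then $g'=jg$ and $g=j'g'$ with $|j|,|j'|<t$. Since $q>t^2$, this forces $jj'=1$ and $g'=\pm g$. The formula now follows from Lemma~\ref{lem:prog}(b). Finally, a group of rank $r$ has at most $\ell^r$ elements of order $\ell$. So for bounded rank all but $o(n)$ elements have order at least $\log^2n$. Their terms are $(1-o(1))\lambda_t^n$, and no term exceeds $\lambda_t^n$. This completes the proof of Theorem~\ref{thm:fixed}.

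\subsection{Growing margins}

We prove Theorem~\ref{thm:prime}. For bounded $t$ both conclusions follow from the argument just given, so assume that $t$ and $p$ are large. The hypothesis says that $\theta\ge\log^4p$, so $t^{7/2}$ and $t\log p$ are $o(\theta)$.

Let $D$ be symmetric of size $t$ and not a progression. If $\xi D\subset[-t^{5/2},t^{5/2}]$ for some $\xi\ne0$, then Proposition~\ref{prop:order} with $\chi(x)=\xi x/p$ gives
\[
\log Z(D)\le2p\log\lambda_t+6t^{7/2}-\theta/1200.
\]
Otherwise Proposition~\ref{prop:spread} gives $\log Z(D)\le p\log2+2^{1-0.1t}\theta+O(\log p)$, and $p\log2\le2p\log\lambda_t-c\theta$ by Lemma~\ref{lem:prog}(a). In both cases,
\begin{equation}\label{eq:nonprog}
i(D)\le\lambda_t^pe^{-c\theta}.
\end{equation}
There are at most $p^t=e^{o(\theta)}$ such sets $D$. There are also $(p-1)/2$ progressions, each contributing $L_{t,p}=(1+O(e^{-c\theta}))\lambda_t^p$. This proves the upper bound.

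For the lower bound and the structure statement, consider the $L_{t,p}$ sets $A$ with no difference in a given progression, which after dilation is $P=P_t(1)$. It suffices to show that only $O(\lambda_t^pe^{-c\theta})$ of them miss a sum or a further difference. The proof of \eqref{eq:nonprog} works equally for $t+2$. Together with Lemma~\ref{lem:prog}, it shows that each further difference is missed by at most $\lambda_{t+2}^p\le\lambda_t^pe^{-c\theta}$ sets.

Now fix a missing sum, which after translating $A$ we may take to be 0. Let $b=(p-1)/2$. Then $A$ is determined by the disjoint sets of integers $A_1=A\cap[1,b]$ and $A_2=(-A)\cap[1,b]$, neither of which has a difference in $P$. Let $A'$ consist of the even elements of $A_1$ and the odd elements of $A_2$. Let $B'$ consist of the odd elements of $A_1$ and the even elements of $A_2$. Then $(A',B')$ determines $A$, and $B'-A'$ avoids $P\cup\{0\}$, even modulo $b+t$. Apply Proposition~\ref{prop:order} to this set of size $t+1$ in $\Zm{(b+t)}$, with $\eta=t/(b+t)$. The number of such $A$ is at most $\lambda_{t+1}^pe^{O(t^2)}\le\lambda_t^pe^{-c\theta}$. A union bound over the at most $2p$ sums and differences finishes this part.

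Finally, suppose that $t<p$ and $\theta=O(1)$. By Lemma~\ref{lem:prog}(c), $(\nu_t/\lambda_t)^p\ge\varepsilon$ for some fixed $\varepsilon>0$. So at most $(1-\varepsilon+o(1))\frac p2\lambda_t^p$ sets have a difference set that avoids some progression $P_t(g)$. Hence the two conclusions are incompatible.

\section{Discussion and further directions}\label{sec:discussion}

Formula \eqref{eq:reduction} holds in every finite abelian group, but for general $t$ we have evaluated it in only two regimes. Some condition on small primes is necessary in the odd case. In $\Zm3\times\Zm p$, the set $D=\Zm3\times\{\pm1\}$ gives a cycle whose occupied vertices have weight 7. So $i(D)^{1/n}$ tends to $\bigl(\frac{1+\sqrt{29}}2\bigr)^{1/3}=1.472\dots$, which exceeds $\lambda_6$. We do not know the best $D$ when subgroups and progressions compete in this way. Nor do we know the asymptotics of $|\MSTD_t(\Zm p)|$ beyond the range of Theorem~\ref{thm:prime}.

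Zhao \cite{Zhao} asked how many subsets of $G$ miss exactly $s$ sums and $d$ differences. Our proofs answer this for $s=0$ and $d=t$, in the even and odd cases of Theorem~\ref{thm:fixed} and throughout the range of Theorem~\ref{thm:prime}. An answer for all $s$ and $d$ would require a version of Proposition~\ref{prop:order} that allows both kinds of edges.

\appendix
\section{Computing the Fibonacci index of a progression}

We prove Lemma~\ref{lem:prog}.

(a) From $\lambda_t^2-2=\lambda_t^{1-t}$ we get $0<\lambda_t^2-2\le2^{(1-t)/2}$. Hence
\[
\lambda_t^{t-1}\le2^{(t-1)/2}\exp\bigl((t-1)2^{-(t+3)/2}\bigr)\le1.31\cdot2^{(t-1)/2}.
\]
So $\lambda_t^2-2\ge1.07\cdot2^{-t/2}$, while $\lambda_{t+1}^2-2\le2^{-t/2}$.

(b) The forbiddance graph consists of $n/\ell$ copies of the graph for $P_t(1)\subset\Zm\ell$. A nonempty subset of $\Zm\ell$ is independent exactly when every gap between cyclically consecutive elements is even or exceeds $t$. The permitted gaps have generating function $f(x)=(x^2+x^{t+1})/(1-x^2)$. By marking the gap that covers the step from 0 to 1, we see that the nonempty independent sets are counted by the coefficient of $x^\ell$ in
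\[
\frac{xf'(x)}{1-f(x)}=-x\frac{d}{dx}\log\frac{1-2x^2-x^{t+1}}{1-x^2}.
\]
For odd $\ell$ this coefficient is $\sum_zz^\ell$, summed over the roots of \eqref{eq:poly}. Adding the empty set gives $L_{t,\ell}$.

(c) For $t=2$ the roots are $\varphi$, $-1/\varphi$ and $-1$. Let $t\ge4$ be even. For all $r$ slightly larger than 1 we have $2r^{t-1}>r^{t+1}+1$. By Rouch\'e's theorem, exactly $t-1$ roots satisfy $|z|\le1$. One of the other two is $\lambda_t$. The number $-y$ is a root when $y^{t-1}(2-y^2)=1$. The left side exceeds 1 at $y=1.1$ and vanishes at $\sqrt2$, so the last root is $-\nu_t$ with $1.1<\nu_t<\sqrt2$. For large $t$ the left side also exceeds 1 at $y^2=2-2^{(3-t)/2}$. Therefore $\lambda_t^2-\nu_t^2=O(2^{-t/2})$. \qed

\end{document}
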